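\documentclass[final,1p]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{rmk}{Remark}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{defn*}{Definition}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\cP{{\mathcal P}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}

\begin{document}

\begin{frontmatter}

\title{Singular inner functions and codivisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two different singular inner functions can be codivisible in the algebra $H^\infty+C$, which answers a question of Guillory and Sarason, and we determine how regular their quotient can be. For every $\alpha<1$ there are two coprime nonconstant singular inner functions whose quotient is H\"older continuous of order $\alpha$ on the unit circle, whereas a quotient of bounded variation is necessarily constant. For the associated shift invariant subspaces of $H^2$ this means that the difference of the two orthogonal projections can lie in any given Schatten class of exponent $p>1$, but is of trace class only when it vanishes. The examples come from restricting the modular function to a domain whose boundary is prescribed by its own Green function. Finally we prove that every measurable function of modulus one on the circle is a continuous function times a quotient of two discrete singular inner functions of arbitrarily small mass. Hence any two singular inner functions become codivisible after an arbitrarily small change of their measures.
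\end{abstract}

\end{frontmatter}

\section{Introduction}

In \cite{GS} Guillory and Sarason began the study of division in the algebra $H^\infty+C$ on the unit circle $\T$, where an inner function has many more divisors than in $H^\infty$. In \cite{Gorkin} Gorkin answered one of their questions, by showing that all the powers of a given inner function divide a suitable singular inner function. Another of their questions concerns the following equivalence relation.

\begin{defn*} Two inner functions are {\it codivisible} if each divides the other in $H^\infty+C$, that is, if their quotient belongs to $QC=(H^\infty+C)\cap\overline{(H^\infty+C)}$.
\end{defn*}

Any two finite Blaschke products are codivisible. The question is whether two singular inner functions with different measures can be. Division between singular inner functions was investigated further by Izuchi and Niwa \cite{IN} and by Izuchi \cite{Izuchi}, but to our knowledge the question has remained open.

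Let $m$ be normalized Lebesgue measure on $\T$. By a {\it singular measure} we mean a finite real Borel measure $\sigma=\sigma^+-\sigma^-$ on $\T$ which is singular with respect to $m$. We write $\Vert\sigma\Vert$ for its total variation and put, for $z$ in the unit disk $\D$,
\begin{equation}\label{defS}
F_\sigma(z):=\int_\T\frac{\xi+z}{\xi-z}\,d\sigma(\xi),\qquad S_\sigma:=\exp(-F_\sigma)=S_{\sigma^+}/S_{\sigma^-}.
\end{equation}
Up to constant factors the singular inner functions are the $S_\mu$ with $\mu\geq 0$. The radial limits of $S_\sigma$ have modulus one almost everywhere, and the regularity of such a boundary function is always understood up to a change on a null set. Since $S_\sigma$ tends radially to $0$ at $\sigma^+$-almost every point and to $\infty$ at $\sigma^-$-almost every point, one does not expect its boundary function to have any regularity.

The question has a geometric meaning. Let $\cP$ be the orthogonal projection of $L^2(\T)$ on $H^2$ and $\cP_\mu=S_\mu\cP\overline{S_\mu}$ the one on $S_\mu H^2$. With $w=S_\mu/S_\nu$ one has
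\begin{equation}\label{proj}
\cP_\mu-\cP_\nu=S_\nu\,[w,\cP]\,\overline{S_\mu},\qquad [w,\cP]=(1-\cP)w\cP-\cP w(1-\cP).
\end{equation}
By Hartman's theorem on compact Hankel operators (see \cite{Peller}), $S_\mu$ and $S_\nu$ are codivisible exactly when $\cP_\mu-\cP_\nu$ is compact. Our first theorem answers the question and gives the exact threshold, both on the H\"older scale and on the scale of Schatten classes $\cL^p$.

\begin{thm*} $(i)$~For every $\alpha\in(0,1)$ there are nonzero, mutually singular, positive singular measures $\mu,\nu$ such that $S_\mu/S_\nu\in C^\alpha(\T)$. In particular $S_\mu$ and $S_\nu$ are codivisible. Moreover $\cP_\mu-\cP_\nu\in\cL^p$ for all $p>1/\alpha$.\newline
$(ii)$~Let $\mu,\nu$ be positive singular measures. If $S_\mu/S_\nu$ has bounded variation on $\T$, or if $\cP_\mu-\cP_\nu$ is of trace class, then $\mu=\nu$.
\end{thm*}

Section \ref{sectholder} contains the construction. We restrict the modular function to a simply connected domain, obtained by removing a neighborhood of each cusp at which it vanishes. These neighborhoods must be small for the boundary values to be H\"older continuous, and large for the restriction to be of bounded type. We reconcile the two requirements in Lemma \ref{fixed}, by tying the depth of the boundary to the Green function of the domain itself. This is a free boundary condition in the spirit of Beurling's extension of the Riemann mapping theorem \cite{Beurling}. Bounded type then follows from the mean value property of a single harmonic function (Proposition \ref{btype}).

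In Section \ref{sectbv} we show that if $S_\sigma$ has bounded variation then $F_\sigma'$ lies in the Smirnov class, and this forces $\sigma=0$. The closest earlier result is the theorem of Ahern and Clark \cite{AC} that the derivative of an inner function lies in the Smirnov class as soon as it is of bounded type. Our argument involves a Wronskian, a device used by Dyakonov \cite{Dyakonov} to control singular factors. The statements on projections are deduced in \S\ref{sectproj}.

Section \ref{sectfactor}, which is independent of the previous two, shows that continuous quotients are abundant. Douglas and Rudin \cite{DR} proved that quotients of inner functions are uniformly dense among measurable functions of modulus one. The known exact factorizations leave a remaining factor which need not be continuous. It lies in $H^\infty+C$ in Axler's theorem \cite{Axler} and in $QC$ in Wolff's \cite{Wolff}, and it has the form $e^{i\tilde f}$, with $f$ bounded, in the theorems of Bourgain \cite{Bourgain} and Hjelle \cite{Hjelle}. All these use Blaschke products. We obtain a continuous factor, and use only singular inner functions.

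\begin{thm*} Let $v$ be a measurable function of modulus one on $\T$ and let $\epsilon>0$. There are a continuous real function $f$ and a discrete real measure $\sigma$ with $\Vert\sigma\Vert<\epsilon$ such that $v=e^{if}S_\sigma$ almost everywhere.
\end{thm*}

It follows that any two singular inner functions are close to a codivisible pair (Corollary \ref{dense}). This gives a second answer to the question of \cite{GS}, with discrete measures.

We refer to \cite{Duren} for the Nevanlinna class $N$ of functions of bounded type and for the Smirnov class $N^+$. We recall that a function $G\in N$ without zeros has finite nonzero radial limits almost everywhere, and that it factors as
\begin{equation}\label{canon}
G=c\,O\,S_\sigma,
\end{equation}
where $\vert c\vert=1$, $O$ is the outer function with boundary modulus $\vert G\vert$, and $\sigma$ is a singular measure.

\section{The function $S_\sigma$ can be H\"older continuous}\label{sectholder}

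This section establishes the existence statement.

\begin{thm}\label{thmholder} For every $\alpha\in(0,1)$ there is a singular measure $\sigma$, with $\sigma^+\neq0$ and $\sigma^-\neq0$, such that $S_\sigma\in C^\alpha(\T)$.
\end{thm}

The measure $\sigma$ will come from the factorization \eqref{canon} of $1-u$, where $u$ is holomorphic in $\D$ and omits the values $0$ and $1$. We define $u$ in \S\ref{sectdom} and \S\ref{sectfixed}, prove that it is of bounded type in \S\ref{sectbt}, and study its boundary values in \S\ref{sectbdry}. We fix $\beta$ with $\alpha<\beta<1$. In this section $c$ and $C$ denote positive constants, not the same at each occurrence, which depend only on $\alpha$ and $\beta$.

\subsection{The domains $\Omega_h$}\label{sectdom}

Let $\Delta$ be a second copy of the unit disk. Fix a universal covering $\lambda:\Delta\to\C\setminus\{0,1\}$ with $\lambda(0)=-1$, and let $U_j$, $j\in\N$, be the components of $\lambda^{-1}(\D\setminus\{0\})$. A loop around $0$ has infinite order in the fundamental group of $\C\setminus\{0,1\}$, so each $U_j$ is a universal cover of the punctured disk. There is thus a conformal map $\kappa_j$ of the upper half-plane onto $U_j$ such that
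\begin{equation}\label{chart}
\lambda(\kappa_j(s))=e^{is},\qquad s=x+iy,\quad y>0.
\end{equation}
The set $\{\vert\lambda\vert\leq e^{-1}\}$ is closed in $\Delta$ and is covered by the disjoint open sets $U_j$. Its pieces $K_j=\kappa_j(\{y\geq1\})$ are therefore closed in $\Delta$, and a compact subset of $\Delta$ meets only finitely many of them. In particular $\vert\kappa_j(s)\vert\to1$ when $s\to\infty$ with $y\geq 1$. Since $\vert\lambda(0)\vert=1$, we can fix $A>0$ such that $\log(1/\vert\tau\vert)\leq A$ for all $\tau\in\bigcup K_j$.

To a sequence $h=(h_j)$ of continuous functions $h_j:\R\to[4,\infty)$ we associate the open set
\[
\Omega_h:=\Delta\setminus\bigcup_j\kappa_j(\{y\geq h_j(x)\}).
\]
It contains every point at which $\vert\lambda\vert>e^{-4}$, and in particular the origin. Stretching, in each chart, the vertical segment $1\leq y<h_j(x)$ onto the half-line $y\geq1$ gives a homeomorphism of $\Omega_h$ with $\Delta$. So $\Omega_h$ is a simply connected domain.

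Let $\varphi_h:\D\to\Omega_h$ be the conformal map with $\varphi_h(0)=0$ and $\varphi_h'(0)>0$. The Green function of $\Omega_h$ with pole at $0$ is $-\log\vert\varphi_h^{-1}\vert$. In the $j$-th chart it becomes
\[
g_{h,j}:=-\log\vert\varphi_h^{-1}\circ\kappa_j\vert .
\]
This function is positive and harmonic for $0<y<h_j(x)$, and tends to $0$ on the graph of $h_j$. Denote by $\mathbf 4$ the constant sequence $h_j\equiv4$. The inclusions $\Omega_{\mathbf4}\subset\Omega_h\subset\Delta$ give
\begin{equation}\label{monot}
0<g_{\mathbf4,j}(x+2i)\leq g_{h,j}(x+2i)\leq\log\frac1{\vert\kappa_j(x+2i)\vert}\leq A.
\end{equation}

\subsection{The choice of $h$}\label{sectfixed}

\begin{lem}\label{fixed} There is a sequence $h$ such that
\begin{equation}\label{fixedeq}
h_j(x)=4+\beta\log\frac{A}{g_{h,j}(x+2i)}\qquad\forall j\in\N,\ x\in\R.
\end{equation}
The functions $h_j$ are real analytic, their first three derivatives are bounded by an absolute constant $M$, and $h_j(x)\to\infty$ as $\vert x\vert\to\infty$.
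\end{lem}
\begin{proof} Let $(Th)_j(x)$ denote the right hand side of \eqref{fixedeq}. For any $h$, the function $g_{h,j}$ is positive and harmonic in the disk of center $x+2i$ and radius $2$. By the Poisson formula, each of its partial derivatives at the center is bounded by a constant times its value there. Hence $(Th)_j$ is real analytic, and its first three derivatives are bounded by an absolute constant $M$.

Let $\cK$ be the set of sequences of $M$-Lipschitz functions $h_j\geq4$ with $h_j(0)\leq(T\mathbf4)_j(0)$ for all $j$. It is convex and contains $\mathbf 4$. It is compact for the topology of locally uniform convergence of each $h_j$. By \eqref{monot} one has $T(\cK)\subset\cK$.

We check that $T$ is continuous on $\cK$. Let $h^n\to h$. A compact subset of $\Omega_h$ meets only finitely many $K_j$, so it lies in $\Omega_{h^n}$ for $n$ large. A point $\kappa_j(x+iy)$ with $y\geq h_j(x)$ is the limit of the points $\kappa_j(x+i\max(y,h_j^n(x)))$, which are not in $\Omega_{h^n}$. Thus $\Omega_{h^n}\to\Omega_h$ in the sense of kernels. By Carath\'eodory's theorem (\cite{Pommerenke}, Theorem 1.8) one has $\varphi_{h^n}\to\varphi_h$ locally uniformly. The inverse maps then converge locally uniformly on $\Omega_h$, and so $Th^n\to Th$.

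The Schauder--Tychonoff theorem now provides a fixed point. The last assertion follows from \eqref{monot}, since $\vert\kappa_j(x+2i)\vert\to1$ as $\vert x\vert\to\infty$.
\end{proof}

From now on $h$ is the sequence of Lemma \ref{fixed}, and we drop it from the notation. We let $\Gamma_j$ be the graph of $h_j$ and put
\[
z_j:=\varphi^{-1}\circ\kappa_j,\qquad u:=\lambda\circ\varphi .
\]
The function $u$ is holomorphic in $\D$, omits $0$ and $1$, and has no critical point. One has $u(0)=-1$ and, by \eqref{chart},
\begin{equation}\label{uchart}
u(z_j(s))=e^{is}.
\end{equation}
Since $\Gamma_j$ is an analytic curve on which $\vert z_j\vert$ tends to $1$, the function $z_j$ extends holomorphically across $\Gamma_j$ by reflection.

We shall use the boundary Harnack principle for smooth domains in the following form (see \cite{AKSZ}). Let $k:\R\to\R$ have its first three derivatives bounded by $M$. Let $g$ be positive and harmonic for $k(x)-4<y<k(x)$, and assume that it vanishes continuously on the graph of $k$. Then, with a constant $C_M$ depending only on $M$,
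\begin{equation}\label{bhp}
C_M^{-1}\,t\leq\frac{g(x+i(k(x)-t))}{g(x+i(k(x)-1))}\leq C_M\,t\qquad\forall x\in\R,\ 0<t\leq1.
\end{equation}

\begin{lem}\label{distort} Let $j\in\N$, $x\in\R$ and $H=h_j(x)$.\newline
(i)~For $2\leq y<H$ one has $\vert z_j'(x+iy)\vert\leq CH^Ce^{-H/\beta}$.\newline
(ii)~One has $\vert z_j'(x+iH)\vert\geq cH^{-C}e^{-H/\beta}$.
\end{lem}
\begin{proof} The distance from $x+iy$ to the boundary of the region between the real axis and $\Gamma_j$ is at least $\min(y,H-y)/(1+M)$. Harnack's inequality thus gives
\begin{equation}\label{grad}
\vert\nabla g_j(x+iy)\vert\leq\frac{C\,g_j(x+iy)}{\min(y,H-y)}.
\end{equation}
By \eqref{fixedeq} one has $g_j(x+2i)=Ae^{(4-H)/\beta}$. Integrating the bound \eqref{grad} for $\partial_y\log g_j$ we get
\begin{equation}\label{gsize}
cH^{-C}e^{-H/\beta}\leq g_j(x+iy)\leq CH^Ce^{-H/\beta},\qquad 2\leq y\leq H-1.
\end{equation}
Moreover $\vert z_j'\vert=\vert z_j\vert\,\vert\nabla g_j\vert\leq\vert\nabla g_j\vert$, with equality on $\Gamma_j$.\newline
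(i)~For $y\leq H-1$ this follows from \eqref{grad} and \eqref{gsize}. For $H-1<y<H$, \eqref{grad} and the upper bound in \eqref{bhp} give $\vert\nabla g_j(x+iy)\vert\leq Cg_j(x+i(H-1))$, and one applies \eqref{gsize} again.\newline
(ii)~Letting $t\to0$ in the lower bound of \eqref{bhp} gives $\vert\nabla g_j(x+iH)\vert\geq c\,g_j(x+i(H-1))$. One concludes by \eqref{gsize}.
\end{proof}

\subsection{The function $u$ is of bounded type}\label{sectbt}

\begin{prop}\label{btype} Let $\delta=\frac12\left(\frac1\beta-1\right)>0$. Then
\begin{equation}\label{key}
\log\left\vert\frac{u'(z)}{1-u(z)}\right\vert\geq\delta\,\log^+\frac1{\vert u(z)\vert}-C\qquad\forall z\in\D,
\end{equation}
and $u$ belongs to $N$.
\end{prop}
\begin{proof} Let $a=u(z)$, and assume first that $\vert a\vert\geq e^{-2}$. Let $B$ be the disk of center $a$ and radius $\vert1-a\vert/20$. It does not contain $1$, and its points have modulus at least $(19\vert a\vert-1)/20>e^{-4}$. The branch of $\lambda^{-1}$ on $B$ which sends $a$ to $\varphi(z)$ therefore takes its values in $\Omega$. Composing it with $\varphi^{-1}$ gives a branch $B\to\D$ of $u^{-1}$ which sends $a$ to $z$. Cauchy's estimate for this branch reads $\vert u'(z)\vert\geq\vert1-a\vert/20$. This proves \eqref{key} in the first case.

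Assume now that $\vert a\vert<e^{-2}$. Then $z=z_j(x+iy)$ for some $j$, with $2<y<H=h_j(x)$ and $\vert a\vert=e^{-y}$. By \eqref{uchart} and Lemma \ref{distort} (i),
\[
\vert u'(z)\vert=\frac{e^{-y}}{\vert z_j'(x+iy)\vert}\geq cH^{-C}e^{H/\beta-y}\geq cH^{-C}e^{2\delta H}\geq c\,e^{\delta y}.
\]
Since $\vert1-a\vert\leq2$, this proves \eqref{key} in the second case.

The left hand side of \eqref{key} is harmonic in $\D$, because $u'$ and $1-u$ have no zeros. Its mean on a circle $\vert z\vert=r$ does not depend on $r$, so the means of $\log^+(1/\vert u\vert)$ are bounded. The function $\log\vert u\vert$ is also harmonic and vanishes at $0$. Hence $\log^+\vert u\vert$ has the same means as $\log^+(1/\vert u\vert)$, and $u\in N$.
\end{proof}

\subsection{The boundary values of $u$}\label{sectbdry}

\begin{prop}\label{bdry} The boundary function of $u$ belongs to $C^\alpha(\T)$ and has modulus at most $e^{-4}$.
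\end{prop}
\begin{proof} Let $s\in\Gamma_j$. By Lemma \ref{distort} (ii), $z_j$ is conformal near $s$. It sends $\Gamma_j$ into $\T$, and the side of $\Gamma_j$ below $s$ into $\D$. Hence $\varphi=\kappa_j\circ z_j^{-1}$ extends holomorphically to the point $z_j(s)\in\T$, where it takes the value $\kappa_j(s)$. In particular the point $z_j(s)$ determines both $j$ and $s$. So the sets $I_j:=z_j(\Gamma_j)$ are pairwise disjoint open arcs, $z_j:\Gamma_j\to I_j$ is a diffeomorphism, and $u$ extends holomorphically across each $I_j$.

We claim that $\bigcup I_j$ has full measure. The functions $u$ and $1-u$ belong to $N$ and have no zeros. So for almost every $\zeta\in\T$ the limit $a=\lim_{r\to1}u(r\zeta)$ exists and lies in $\C\setminus\{0,1\}$. For $r$ close to $1$ the curve $\varphi(r\zeta)$ then stays in a single sheet of $\lambda$ over a small disk around $a$. It therefore converges to a point of $\Delta$. This point lies on $\partial\Omega$, so it is of the form $\kappa_j(s)$ with $s\in\Gamma_j$. Thus $\zeta=z_j(s)\in I_j$, which proves the claim.

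Let $\zeta=z_j(x+iH)\in I_j$, where $H=h_j(x)$. Then $\vert u(\zeta)\vert=e^{-H}\leq e^{-4}$, and by Lemma \ref{fixed} $u$ tends to $0$ at both ends of $I_j$. By \eqref{uchart}, Lemma \ref{distort} (ii) and the inequality $\alpha<\beta$,
\[
\vert u'(\zeta)\vert\leq CH^Ce^{(1/\beta-1)H}\leq Ce^{(1/\alpha-1)H}=C\,\vert u(\zeta)\vert^{1-1/\alpha}.
\]
Define $q:=\vert u\vert^{1/\alpha-1}u$ on $\bigcup I_j$, and $q:=0$ on the rest of $\T$. Along each $I_j$ the derivative of $q$ is bounded by $\alpha^{-1}\vert u\vert^{1/\alpha-1}\vert u'\vert\leq C$, and $q$ tends to $0$ at the ends. Since $C$ does not depend on $j$, the function $q$ is Lipschitz on $\T$. Finally $u=\vert q\vert^{\alpha-1}q$ almost everywhere, and the map $q\mapsto\vert q\vert^{\alpha-1}q$ is H\"older continuous of order $\alpha$ on $\C$.
\end{proof}

\subsection{Proof of Theorem \ref{thmholder}}

The function $G=1-u$ belongs to $N$ and has no zeros. Let $\sigma$ and $O$ be as in its factorization \eqref{canon}. By Proposition \ref{bdry}, on $\T$ one has $G\in C^\alpha$ and $\vert G-1\vert\leq e^{-4}$, so that $\log\vert G\vert\in C^\alpha$. By Privalov's theorem the conjugate function of $\log\vert G\vert$ is also in $C^\alpha$. Hence $1/O\in C^\alpha(\T)$, and $S_\sigma$, which is a constant multiple of $G/O$, belongs to $C^\alpha(\T)$.

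Since $\vert O(0)\vert\leq1+e^{-4}$ while $G(0)=2$, one has $\sigma\neq0$. If $\sigma^-$ or $\sigma^+$ vanished, then $S_\sigma$ or $1/S_\sigma$ would be a nonconstant singular inner function with continuous boundary values. This is impossible, because an inner function with continuous boundary values is a finite Blaschke product. \qed

\begin{rmk} The measure $\sigma$ depends on $\alpha$. The bound on the Nevanlinna characteristic of $u$ given by Proposition \ref{btype} contains the factor $1/\delta$, so the argument breaks down at $\beta=1$. The next section shows that no other construction reaches the exponent $1$.
\end{rmk}

\section{The function $S_\sigma$ is never of bounded variation}\label{sectbv}

We turn to the rigidity statement.

\begin{thm}\label{thmbv} If $\sigma$ is a singular measure and $S_\sigma$ has bounded variation on $\T$, then $\sigma=0$.
\end{thm}

\subsection{Proof of Theorem \ref{thmbv}}

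Let $\mu=\sigma^+$ and $\nu=\sigma^-$, and let $w$ be the boundary function of $S_\sigma$. By hypothesis there is $\Lambda<\infty$ such that
\begin{equation}\label{bv}
\int_\T\vert w(e^{it}\zeta)-w(\zeta)\vert\,dm(\zeta)\leq\Lambda\vert t\vert\qquad\forall t\in\R.
\end{equation}
The Wronskian $W:=S_\mu'S_\nu-S_\mu S_\nu'$ satisfies
\begin{equation}\label{wronsk}
F_\sigma'=-\frac{W}{S_\mu S_\nu}.
\end{equation}

\begin{lem}\label{lembv} (i)~$W$ belongs to $H^1$.\newline
(ii)~There are functions $D_r\geq0$, $\frac12\leq r<1$, bounded in $L^1(\T)$ uniformly in $r$, such that for almost every $\zeta\in\T$
\[
\big\vert\,\vert S_\mu(r\zeta)\vert-\vert S_\nu(r\zeta)\vert\,\big\vert\leq(1-r)D_r(\zeta).
\]
\end{lem}
\begin{proof} (i)~For $t\neq0$ consider the bounded holomorphic function
\[
W_t(z):=\frac1t\left(S_\mu(e^{it}z)S_\nu(z)-S_\mu(z)S_\nu(e^{it}z)\right).
\]
Its boundary modulus is $\vert w(e^{it}\zeta)-w(\zeta)\vert/\vert t\vert$, so $\Vert W_t\Vert_{H^1}\leq\Lambda$ by \eqref{bv}. As $t\to0$ it converges to $izW(z)$ locally uniformly in $\D$. Hence $W\in H^1$.\newline
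(ii)~For $f\in H^\infty$ and $z\in\D$, Cauchy's formula for the function $f(\xi)(1-\bar z\xi)^{-2}$ gives
\[
f(z)=\int_\T f(\xi)\,\frac{(1-\vert z\vert^2)^2}{(1-z\bar\xi)(1-\bar z\xi)^2}\,dm(\xi).
\]
We take $z=r\zeta$ and $f=S_\mu-w(\zeta)S_\nu$, whose boundary modulus at $\xi$ is $\vert w(\xi)-w(\zeta)\vert$. Since $\vert w(\zeta)\vert=1$ we obtain
\begin{equation}\label{moduli}
\big\vert\,\vert S_\mu(r\zeta)\vert-\vert S_\nu(r\zeta)\vert\,\big\vert\leq\int_{-\pi}^\pi\vert w(e^{it}\zeta)-w(\zeta)\vert\,\frac{(1-r^2)^2}{\vert e^{it}-r\vert^3}\,\frac{dt}{2\pi}.
\end{equation}
Define $(1-r)D_r(\zeta)$ to be the right hand side. For $r\geq\frac12$ and $\vert t\vert\leq\pi$, the quantity $\vert e^{it}-r\vert$ is comparable to $1-r+\vert t\vert$. So by \eqref{bv} the integral of $D_r$ is at most an absolute constant times
\[
\Lambda(1-r)\int_\R\frac{\vert t\vert\,dt}{(1-r+\vert t\vert)^3}=\Lambda. \qedhere
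\]
\end{proof}

Put $R:=\max(\vert S_\mu\vert,\vert S_\nu\vert)$, and let $z=r\zeta$ be a point at which the inequality of Lemma \ref{lembv} (ii) holds. If $\min(\vert S_\mu(z)\vert,\vert S_\nu(z)\vert)\geq R(z)/2$, then \eqref{wronsk} gives $\vert F_\sigma'(z)\vert\leq2\vert W(z)\vert/R(z)^2$. Otherwise $R(z)\leq2(1-r)D_r(\zeta)$, and differentiating \eqref{defS} gives
\[
\vert F_\sigma'(z)\vert\leq\frac{2\Vert\sigma\Vert}{(1-r)^2}\leq\frac{8\Vert\sigma\Vert\,D_r(\zeta)^2}{R(z)^2}.
\]
In both cases
\begin{equation}\label{logplus}
\log^+\vert F_\sigma'(r\zeta)\vert\leq\log(2+8\Vert\sigma\Vert)+\log^+\vert W(r\zeta)\vert+2\log^+D_r(\zeta)+2\log\frac1{R(r\zeta)}.
\end{equation}
By Lemma \ref{lembv} the second and third terms on the right are bounded in $L^2(\T)$ uniformly in $r$. For the last term we use that $\mu$ and $\nu$ are mutually singular. One has
\[
2\log\frac1R=2\min(\Re F_\mu,\Re F_\nu)=\Re F_{\mu+\nu}-\vert\Re F_\sigma\vert .
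\]
The mean of $\Re F_{\mu+\nu}$ on any circle $\vert z\vert=r$ is $\Vert\mu+\nu\Vert=\Vert\sigma\Vert$. The measures $\Re F_\sigma(r\zeta)\,dm(\zeta)$ converge weak-$*$ to $\sigma$ as $r\to1$, so the lower limit of their norms is at least $\Vert\sigma\Vert$. Hence the last term of \eqref{logplus}, which is nonnegative, tends to $0$ in $L^1(\T)$.

It follows that the functions $\log^+\vert F_\sigma'(r\zeta)\vert$ are uniformly integrable along any sequence $r\to1$, that is, $F_\sigma'\in N^+$. By \eqref{wronsk} its boundary modulus is $\vert W\vert$, which is integrable. A function of $N^+$ with integrable boundary values lies in $H^1$ (\cite{Duren}, Theorem 2.11). So $F_\sigma'\in H^1$, and $F_\sigma$ is bounded. The Poisson integral $\Re F_\sigma$ of the singular measure $\sigma$ is then bounded, and therefore $\sigma=0$. \qed

\subsection{The operators $\cP_\mu-\cP_\nu$}\label{sectproj}

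The following corollary completes the proof of the first theorem of the introduction.

\begin{cor}\label{corproj} Let $\mu,\nu$ be positive singular measures and $w=S_\mu/S_\nu$.\newline
(i)~If $w\in C^\alpha(\T)$, $0<\alpha<1$, the $n$-th singular value of $\cP_\mu-\cP_\nu$ is $O(n^{-\alpha})$.\newline
(ii)~If $\cP_\mu-\cP_\nu$ is of trace class, then $\mu=\nu$.
\end{cor}
\begin{proof} By \eqref{proj} the operators $\cP_\mu-\cP_\nu$ and $[w,\cP]$ have the same singular values.\newline
(i)~By Jackson's theorem there is a trigonometric polynomial $w_n$ of degree at most $n$ with $\Vert w-w_n\Vert_\infty=O(n^{-\alpha})$. The commutator $[w_n,\cP]$ has rank at most $2n$, and $\Vert[w-w_n,\cP]\Vert\leq2\Vert w-w_n\Vert_\infty$.\newline
(ii)~The Hankel operators $(1-\cP)w\cP$ and $(1-\cP)\bar w\cP$ are both of trace class. By Peller's theorem (\cite{Peller}, Chapter 6), the two functions $f=\cP\bar w$ and $f=\cP w$ satisfy $\int_\D\vert f''\vert\,dx\,dy<\infty$. This implies $f'\in H^1$. So $w$ is absolutely continuous, and Theorem \ref{thmbv} applies to $\sigma=\mu-\nu$.
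\end{proof}

\begin{rmk} The inequality \eqref{moduli} holds for any pair $\mu,\nu$. For the pair of Theorem \ref{thmholder} it gives
\[
\vert S_\mu(z)\vert-\vert S_\nu(z)\vert=O((1-\vert z\vert)^\alpha).
\]
Thus two singular inner functions with nonzero, mutually singular measures can have the same modulus on the whole maximal ideal space of $H^\infty+C$.
\end{rmk}

\section{Unimodular functions and discrete measures}\label{sectfactor}

Here we prove the factorization announced in the introduction.

\begin{thm}\label{thmfactor} Let $v$ be a measurable function of modulus one on $\T$ and let $\epsilon>0$. There are a continuous real function $f$ and a discrete real measure $\sigma$ with $\Vert\sigma\Vert<\epsilon$ such that $v=e^{if}S_\sigma$ almost everywhere.
\end{thm}

As in \cite{DR}, we first treat step functions. The point of \S\ref{sectstep} is that, at a given precision, the mass required is proportional to the measure of the set where $v\neq1$. In \S\ref{sectiter} we alternate this approximation with Lusin's theorem. We use Kolmogorov's inequality $\Vert F_\sigma\Vert_{H^{1/2}}\leq C\Vert\sigma\Vert$, where $C$ is an absolute constant (see \cite{Duren}). It shows that
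\begin{equation}\label{kolm}
\Vert\sigma_n-\sigma\Vert\to0\quad\Longrightarrow\quad S_{\sigma_n}\to S_\sigma\ \text{ in measure on }\T.
\end{equation}

\subsection{Approximation with small mass}\label{sectstep}

\begin{lem}\label{const} For $a\in\T$ and $\epsilon>0$ there is a singular measure $\rho$ with $\rho(\T)=0$ and $\vert S_\rho-a\vert\leq\epsilon$ almost everywhere on $\T$.
\end{lem}
\begin{proof} Choose a closed arc $J\subset\T\setminus\{1\}$ of positive length within distance $\epsilon$ of $a$. Let $Q:\D\to\C\setminus(J\cup\{0\})$ be a universal covering with $Q(0)=1$. Let $\gamma_0$ and $\gamma_\infty$ be the Green functions of the complement of $J$ in the Riemann sphere, with poles at $0$ and $\infty$. By the maximum principle $\log\vert z\vert=\gamma_\infty(z)-\gamma_0(z)$. Hence $\log\vert Q\vert$ is a difference of positive harmonic functions, and $Q\in N$.

A radial limit of a covering map cannot lie in the covered domain. So almost all radial limits of $Q$ lie in $J$. The outer factor in \eqref{canon} is then trivial, and $Q(0)=1$ gives $Q=S_\rho$ with $\rho(\T)=0$.
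\end{proof}

\begin{lem}\label{step} For every $\epsilon>0$ there is $L(\epsilon)<\infty$ with the following property. For every measurable $v$ of modulus one and every $\eta>0$, there is a finitely supported real measure $\sigma$ such that
\[
\Vert\sigma\Vert\leq L(\epsilon)\big(m(\{v\neq1\})+\eta\big),\qquad m(\{\vert S_\sigma-v\vert>\epsilon\})\leq\eta.
\]
\end{lem}
\begin{proof} Fix a finite $\epsilon/4$-net $\mathcal A$ of $\T$ which contains $1$. For each $a\in\mathcal A$, Lemma \ref{const} gives $\rho_a$ with $\rho_a(\T)=0$ and $\vert S_{\rho_a}-a\vert\leq\epsilon/4$ almost everywhere. Put $L(\epsilon):=1+\max\Vert\rho_a\Vert$.

Round $v$ to a nearest point of $\mathcal A$ and approximate the level sets by finite unions of arcs. This gives a step function $v_0$, equal to $a_l\in\mathcal A$ on finitely many disjoint arcs $J_l$ and to $1$ elsewhere, such that
\[
\sum_l m(J_l)\leq m(\{v\neq1\})+\eta/3,\qquad m(\{\vert v_0-v\vert>\epsilon/4\})\leq\eta/3.
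\]

For a singular measure $\rho$ with $\rho(\T)=0$, define the singular measures $\rho^{(n)}$ by
\[
\int\phi\,d\rho^{(n)}=\int\Big(\frac1n\sum_{\xi^n=\omega}\phi(\xi)\Big)d\rho(\omega).
\]
Then $F_{\rho^{(n)}}(z)=F_\rho(z^n)$. If $\phi$ is bounded and piecewise continuous, the inner averages converge to $\int\phi\,dm$ uniformly in $\omega$. Thus $\int\phi\,d\rho^{(n)}\to0$, and likewise $\vert\rho^{(n)}\vert(J)\to\Vert\rho\Vert\,m(J)$ for every arc $J$.

We apply this with $\phi(\xi)=(\xi+\zeta)/(\xi-\zeta)$, restricted to $J$ or to its complement. If $\zeta$ lies outside the closure of $J$, the boundary value $F_{1_J\rho^{(n)}}(\zeta)$ tends to $0$. For almost every $\zeta\in J$, the difference $F_{1_J\rho^{(n)}}(\zeta)-F_\rho(\zeta^n)$ tends to $0$. The measures $\sigma_n:=\sum_l1_{J_l}\,\rho_{a_l}^{(n)}$ therefore satisfy
\[
\limsup_n\vert S_{\sigma_n}-v_0\vert\leq\epsilon/4\quad\text{a.e.},\qquad \lim_n\Vert\sigma_n\Vert=\sum_l\Vert\rho_{a_l}\Vert\,m(J_l).
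\]
For $n$ large, $\sigma_n$ satisfies the required bound on the norm, and $\vert S_{\sigma_n}-v_0\vert\leq\epsilon/2$ outside a set of measure $\eta/3$.

It remains to replace $\sigma_n$ by a finitely supported measure $\sigma$ of no larger norm, with $\vert S_\sigma-S_{\sigma_n}\vert\leq\epsilon/4$ outside a set of measure $\eta/3$. By inner regularity and \eqref{kolm} we may first restrict $\sigma_n$ to a compact null set $E$. We then divide $\T$ into short arcs and move the mass of each arc to a point of $E$ in that arc. As the arcs shrink, the integrals \eqref{defS} converge at every point of $\T\setminus E$, hence in measure.
\end{proof}

\subsection{Proof of Theorem \ref{thmfactor}}\label{sectiter}

Choose positive numbers $\eta_k$, $k\geq0$, decreasing to $0$ so fast that
\[
\sum_{k\geq1}3L(2^{-k})\,\eta_{k-1}<\epsilon.
\]
We construct continuous real functions $f_k$, $k\geq0$, and finitely supported real measures $\sigma_k$, $k\geq1$, such that
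\[
v_k:=v\,e^{-i(f_0+\cdots+f_k)}\big/S_{\sigma_1+\cdots+\sigma_k}
\]
equals $1$ outside a set of measure at most $2\eta_k$. Lusin's theorem, applied to the argument of $v$, provides $f_0$.

Assume that $v_{k-1}$ has been constructed. Lemma \ref{step}, with precision $2^{-k}$ and $\eta=\eta_k$, gives $\sigma_k$ such that
\[
\Vert\sigma_k\Vert\leq3L(2^{-k})\,\eta_{k-1},
\]
and such that the principal argument of $v_{k-1}/S_{\sigma_k}$ is at most $2^{1-k}$ in absolute value outside a set of measure $\eta_k$. By Lusin's theorem there is a continuous real function $f_k$ with $\vert f_k\vert\leq2^{1-k}$ which agrees with this argument outside a set of measure $2\eta_k$. This completes the induction.

The series $f=\sum f_k$ converges uniformly. The series $\sigma=\sum\sigma_k$ converges in total variation to a discrete measure with $\Vert\sigma\Vert<\epsilon$. By \eqref{kolm} the functions $v_k$ converge in measure to $ve^{-if}/S_\sigma$. By construction they also converge in measure to $1$. Hence $v=e^{if}S_\sigma$. \qed

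\begin{cor}\label{dense} Let $\theta_1,\theta_2$ be inner functions and $\epsilon>0$. There are positive discrete measures $\mu_1,\mu_2$ with $\Vert\mu_1\Vert+\Vert\mu_2\Vert<\epsilon$ such that the quotient of $\theta_1S_{\mu_1}$ by $\theta_2S_{\mu_2}$ is continuous on $\T$. In particular these two functions are codivisible.
\end{cor}
\begin{proof} Apply Theorem \ref{thmfactor} to $v=\theta_1/\theta_2$, and take $\mu_1=\sigma^-$ and $\mu_2=\sigma^+$.
\end{proof}

When $\theta_1=S_\mu$, $\theta_2=S_\nu$ and $\epsilon<\Vert\mu-\nu\Vert$, the measures $\mu+\mu_1$ and $\nu+\mu_2$ are different. Taking for $\mu$ a Dirac mass and $\nu=0$, one obtains two different singular inner functions with discrete measures which are codivisible.

\end{document}
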